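\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sZ}{{}^*\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Span}{\operatorname{Span}}

\title[Rational functions with quadratic poles]{The Easier Waring's Problem for rational functions with quadratic poles}
\author{Claude}
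\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that every pole of a non-constant function $f\in\QQ(x)$ has degree at most $2$ over $\QQ$. We prove that every rational number is a bounded sum of values of $\pm f$ if and only if $f$ has a pole over every completion of $\QQ$. No rational pole is required. This is a case of a local-global principle for sums and differences of values of $f$, which answers a question of Poonen for all such $f$ with a real pole. For example, every rational number is a bounded sum of values of $x/((x^2+1)(x^4-289))$.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's solution \cite{Hilbert} of Waring's Problem (WP) bounds the number of $d$th powers needed to represent a natural number. Wright's Easier Waring's Problem (EWP) \cite{Wright} allows the powers to be subtracted as well as added. Both problems make sense for a non-constant rational function $f\in\QQ(x)$: one asks whether every rational number is a sum, or a signed sum, of a bounded number of values of $f$ at rational arguments.

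Bo-Hae Im and Michael Larsen \cite{IL} noted that the EWP requires $f$ to have a pole on the projective line over $\RR$ and over every $\QQ_\ell$. They proved the EWP for Laurent polynomials, over any field of characteristic $0$, and showed that the local conditions suffice when $\deg f=2$. Earlier, Bjorn Poonen \cite{Poonen} had proved the EWP, over any number field, for functions all of whose poles are rational. He asked whether, for arbitrary $f$ and all large $n$, the equations
\begin{equation}\label{main-eq}
\sum_{i=1}^n f(x_i)-\sum_{i=1}^n f(y_i)=c
\end{equation}
satisfy the Hasse principle.

We treat all $f\in\QQ(x)$ whose poles have degree at most $2$ over $\QQ$. There may be any number of poles, of any orders, in any quadratic fields. We show that \emph{the local conditions of Im and Larsen are necessary and sufficient for the EWP} (Theorem~\ref{main}). We also show that if \eqref{main-eq} is everywhere locally soluble, then it becomes soluble over $\QQ$ when $n$ is increased by a constant depending only on $f$ (Theorem~\ref{local-global}). If $f$ has a real pole, this answers Poonen's question affirmatively.

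To our knowledge, these results give the first functions without a rational pole which satisfy WP or the EWP. For such a function there is no identity $\sum\pm f(g_i(t))=t$ with $g_i\in\QQ(t)$, because the left side is finite at $t=\infty$. Our proof therefore has an algebraic part and an arithmetic part. In \S\ref{sec-poles} we use the action of $\mathrm{PGL}_2(\QQ)$ on $\QQ(x)$ and the substitution $x\mapsto x^2$ to reduce to the functions $1/(x^2-a)$ and $x/(x^2-a)$. In \S\ref{sec-ring} we bound the number of values of these two functions that are needed, by studying valuations on an ultrapower of $\QQ$. The arithmetic input, proved in \S\ref{sec-quartics}, is a uniform version of Manjul Bhargava's theorem \cite{Bhargava} that a positive proportion of binary quartic forms represent a square. Like that theorem, it rests on counting elliptic curves of rank one \cite{BS5,BSk,Zhang}.

We do not settle the case of poles of degree $3$ or more, where the method of \S\ref{sec-poles} fails because such a point has trivial stabilizer in $\mathrm{PGL}_2(\QQ)$. We work only over $\QQ$, and we obtain WP itself only for odd functions.

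\section{Generalities}

Fix a non-constant $f\in\QQ(x)$. The \emph{degree} of a pole $\alpha$ is $[\QQ(\alpha):\QQ]$, and a pole at $\infty$ counts as rational. For a field $K\supseteq\QQ$, let $f(K)$ be the set of values of $f$ at the elements of $K$ other than poles. Let $X_n(K)$ be the set of $c\in K$ for which \eqref{main-eq} is soluble in $K$. These sets are symmetric, contain $0$, and satisfy $X_m(K)+X_n(K)=X_{m+n}(K)$. Their union $X_\infty(K)$ is a group.

\begin{defn}
Following \cite{IL}, we say $f$ \emph{satisfies WP} (resp.\ \emph{the EWP}) if there exists $N$ such that every rational number is a sum of $N$ elements of $f(\QQ)$ (resp.\ of $f(\QQ)\cup -f(\QQ)$).
\end{defn}

\begin{lem}\label{local}
Let $K$ be a completion of $\QQ$.
\begin{enumerate}[$(a)$]
\item If $f$ has a pole in $\PP^1(K)$, then $X_1(K)=K$.
\item If not, then $f(K)$ is bounded, and $f$ does not satisfy the EWP.
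\end{enumerate}
\end{lem}

\begin{proof}
For (a), if $K=\RR$ then $f(K)$ contains a half-line. If $K=\QQ_\ell$, then near the pole $f=\lambda w^{-e}$ for an analytic coordinate $w$. Given $c$, for $w$ small we can write $1-cw^e/\lambda=u^{-e}$ with $u$ a unit, and then $\lambda w^{-e}-\lambda(uw)^{-e}=c$. Part (b), which is in \cite{IL}, holds because $\PP^1(K)$ is compact.
\end{proof}

To obtain bounds on the number of summands we use compactness, as in the work of Carter, Keller and Paige on bounded generation \cite{Morris}. Fix a non-principal ultrafilter on the positive integers, write ${}^*Y$ for the ultrapower of a set $Y$, and let $F={}^*\QQ$. Every element of $F\setminus\QQ$ is transcendental over $\QQ$.

\begin{defn}
Let $\cM(f)\subseteq\QQ(x)$ be the $\QQ$-span of $1$ and the functions $f\circ g$, with $g\in\QQ(x)$ non-constant. Let $\cV(f)\subseteq F$ be the $\QQ$-span of $f(F)$.
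\end{defn}

\begin{lem}\label{compact}
\leavevmode
\begin{enumerate}[$(a)$]
\item If $h\in\cM(f)$, then $h(F)\subseteq\cV(f)$.
\item If $Y\subseteq\QQ$ and ${}^*Y\subseteq\cV(f)$, then there are positive integers $m,n$ such that $my\in X_n(\QQ)$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The span of $X_1(F)$ contains $\QQ$, so it equals $\cV(f)$. Thus (a) is clear at rational arguments. At any other argument we can evaluate an expression for $h$ term by term.

If (b) fails, choose $y_j\in Y$ with $j!\,y_j\notin X_{j\cdot j!}(\QQ)$. The sequence $(y_j)$ defines $y\in\cV(f)$, so $my\in X_n(F)$ for some positive integers $m,n$. Then $my_j\in X_n(\QQ)$ for some $j\ge\max(m,n)$, and multiplying by $j!/m$ gives a contradiction.
\end{proof}

\section{The EWP for functions with quadratic poles}

In this section and the next, all poles of $f$ have degree at most $2$.

\begin{theorem}\label{main}
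The function $f$ satisfies the EWP if and only if it has a pole in $\PP^1(\RR)$ and a pole in $\PP^1(\QQ_\ell)$ for every prime $\ell$.
\end{theorem}

By Lemma~\ref{local}, this is contained in the following local-global principle.

\begin{theorem}\label{local-global}
There exists $N$, depending only on $f$, with the following property. If $n\ge1$ and $c\in\QQ$ lies in $X_n(\RR)$ and in $X_\infty(\QQ_\ell)$ for every prime $\ell$, then $c\in X_{n+N}(\QQ)$.
\end{theorem}

We deduce it from two results whose proofs occupy the remaining sections. From now on $a$ denotes an integer which is not a square, and
$$R_a:=\{r/s\mid r,s\in\ZZ,\ s\ge1,\ |r|\le s,\ a\text{ is a square modulo }s\}.$$

\begin{theorem}\label{separate}
\leavevmode
\begin{enumerate}[$(a)$]
\item If $f$ has a rational pole, then $\cM(f)$ contains a non-constant function all of whose poles are rational.
\item If some pole of $f$ generates $\QQ(\sqrt a)$, then $\cM(f)$ contains $1/(x^2-a)$ and $x/(x^2-a)$.
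\end{enumerate}
\end{theorem}

\begin{theorem}\label{ring}
Let $\cA$ be the $\QQ$-span of $1$ and the elements $1/(x^2-a)$ and $x/(x^2-a)$, for $x\in F$. Then ${}^*R_a\subseteq\cA$.
\end{theorem}

\begin{prop}
Theorems~\ref{separate} and~\ref{ring} imply Theorem~\ref{local-global}.
\end{prop}

\begin{proof}
Suppose $f$ has a rational pole, and let $h$ be given by Theorem~\ref{separate}(a). By Poonen's theorem \cite{Poonen}, a non-constant function with only rational poles satisfies the EWP. Hence $F=\cV(h)\subseteq\cV(f)$, and Lemma~\ref{compact}(b) gives $X_N(\QQ)=\QQ$ for some $N$.

Otherwise $f=g/(q_1^{e_1}\cdots q_k^{e_k})$, where $q_i\in\ZZ[x]$ is an irreducible quadratic of discriminant $a_i$, and $g\in\QQ[x]$ has degree at most that of the denominator. By the two theorems and Lemma~\ref{compact}, there are positive integers $m,n_0$ with
\begin{equation}\label{small}
my\in X_{n_0}(\QQ)\qquad\text{for all }y\in R_{a_1}\cup\cdots\cup R_{a_k}.
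\end{equation}
Let $\Sigma$ be the set of primes dividing $2ma_1\cdots a_k$ or the denominator of a coefficient of $g$. By Lemma~\ref{local}, for each $\ell$ either $X_1(\QQ_\ell)=\QQ_\ell$ or $X_\infty(\QQ_\ell)$ has finite image in $\QQ_\ell/m\ZZ_\ell$. So there is an $n_1$ such that $X_\infty(\QQ_\ell)\subseteq X_{n_1}(\QQ_\ell)+m\ZZ_\ell$ for all $\ell\in\Sigma$.

Let $c$ be as in Theorem~\ref{local-global}. Weak approximation, applied to the $x_i$ and $y_i$, gives $c'\in X_{n+n_1}(\QQ)$ such that $c'':=(c-c')/m$ satisfies $|c''|<1$ and lies in $\ZZ_\ell$ for all $\ell\in\Sigma$. If $\ell\notin\Sigma$ and no $a_i$ is a square modulo $\ell$, then $f(\QQ_\ell)\subseteq\ZZ_\ell$, so again $c''\in\ZZ_\ell$. The denominator of $c''$ is therefore a product of pairwise coprime integers $s_1,\ldots,s_k$ with $a_i$ a square modulo $s_i$. Write $c''=\sum_i r_i/s_i-e$ with integers $0\le r_i<s_i$ and $0\le e\le k$. Since $-1\in R_{a_1}$, \eqref{small} gives $c-c'\in X_{2kn_0}(\QQ)$. We can take $N=n_1+2kn_0$.
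\end{proof}

\begin{cor}
If $f$ has a pole in $\PP^1(\RR)$, then for all $n>N$ and all $c\in\QQ$, equation \eqref{main-eq} is soluble over $\QQ$ if and only if it is soluble over every completion of $\QQ$.
\end{cor}

\begin{proof}
We have $X_1(\RR)=\RR$, so Theorem~\ref{local-global} applies with $n=1$.
\end{proof}

\begin{cor}
If $f$ is odd, it satisfies WP if and only if it has a pole over every completion of $\QQ$. In particular,
$$\frac{x}{(x^2+1)(x^2-17)(x^2+17)}$$
satisfies WP, although it has no pole in $\PP^1(\QQ)$.
\end{cor}

\begin{proof}
For odd $f$ we have $f(\QQ)=-f(\QQ)$. In the example, $17$ is a square in $\RR$ and $\QQ_2$, $-1$ is a square in $\QQ_{17}$, and one of $-1,17,-17$ is a square in every other $\QQ_\ell$.
\end{proof}

\section{Separating the poles}\label{sec-poles}

Here we prove Theorem~\ref{separate}. The space $\cM(f)$ is stable under all non-constant substitutions, so these act on
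$$W:=\QQ(x)/\cM(f).$$
In particular $G=\mathrm{PGL}_2(\QQ)$ acts, by $g\varphi=\varphi\circ g^{-1}$. We use the elements
$$u(b)\colon x\mapsto x+b,\qquad d(y)\colon x\mapsto yx,\qquad \kappa_t\colon x\mapsto \frac1{t-x}$$
of $G$, noting that $d(y)u(b)=u(yb)d(y)$. Let $\Lambda=\bigcup_n\QQ[Z^{\pm1/n}]$. This is an integral domain, and $W$ is a $\Lambda$-module with $Z^b$ acting as $u(b)$. The word \emph{torsion} refers to this module structure. The torsion submodule is stable under all $u(b)$ and $d(y)$.

By a \emph{polar part} of $h\in\QQ(x)$ we mean the part of its partial fraction expansion belonging to one Galois orbit of poles.

\begin{prop}\label{torsion}
Let $h\in\cM(f)$ have no pole at $\infty$ and no pole of degree greater than $2$. Then every polar part $\varphi$ of $h$ is torsion in $W$. If $\varphi$ has an irrational pole $\alpha$, then $\tau\varphi$ is torsion for every $\tau\in G$ fixing $\alpha$.
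\end{prop}

The proof uses a valuation to force ties between the terms of a relation, a device familiar from \cite{BG}, and then shows that there are too many ties.

\begin{proof}
Let $\varphi_1,\ldots,\varphi_r$ be the polar parts, and let $\alpha_j$ be a pole of $\varphi_j$. If $\alpha_j$ is irrational, let $\alpha_j'$ be its conjugate. For the other $j$ choose $\alpha_j'\in\QQ$, in such a way that all $2r$ numbers are distinct. Put
$$q_j(t)=(t-\alpha_j)(t-\alpha_j'),\qquad c_j=\frac{\alpha_j+\alpha_j'}2,\qquad \xi_j=\frac{q_j'}{2q_j}.$$
For $t\in\QQ$ with $q_j(t)\ne0$ we have
$$\kappa_t=u(\xi_j(t))\,d(1/q_j(t))\,u(-c_j)\,\tau_j(t),\qquad
\tau_j(t)\colon x\mapsto\frac{q_j(t)}{t-x}-t+2c_j.$$
The $\tau_j(t)$, together with $\tau_j(\infty)=1$, are exactly the elements of $G$ fixing $\alpha_j$ and $\alpha_j'$. Let $V_j$ be the span of the functions $\psi_j(t):=u(-c_j)\tau_j(t)\varphi_j$. It suffices to prove that each $V_j$ has torsion image in $W$.

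The space $V_j$ is finite-dimensional, and the coordinates of $\psi_j(t)$ are rational functions of $t$. Hence there is a constant $K$ such that any proper subspace of any $V_j$ contains $\psi_j(t)$ for at most $K$ values of $t$. Applying $d(y)\kappa_t$ to $h$ gives
\begin{equation}\label{relation}
\sum_{j=1}^r u(y\xi_j(t))\,d(y/q_j(t))\,\psi_j(t)=0\quad\text{in }W
\end{equation}
for all $y\in\QQ^*$ and all $t\in\QQ$ which are not roots of any $q_j$.

Suppose some $V_j$ is not torsion. Then there is a $\Lambda$-linear map $\lambda$ from $W$ to the fraction field of $\Lambda$ which is non-zero on that $V_j$. Let $\deg$ denote the degree in $Z$, with $\deg0=-\infty$, and set
$$H(j,y):=\max_{\psi\in V_j}\deg\lambda(d(y)\psi)\qquad(1\le j\le r,\ y\in\QQ^*).$$
Call $(j,y)$ a \emph{vertex} if $H(j,y)\neq-\infty$.

\smallskip
\emph{Choice of parameters.} Fix $M>2r(K+r^2)$, and then $n$ with $2^n>(2n+1)^M$. For a pair $i<j$, put
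$$\rho=q_i/q_j,\qquad\sigma=q_i(\xi_i-\xi_j)=q_j\rho'/2.$$
The function $\rho$ has degree $2$ and simple poles, and at least one of its two critical points is finite. There $\sigma$ has a simple zero, so $\sigma\notin\QQ(\rho)$. Consequently, if $F_1,\ldots,F_M$ are Laurent polynomials over $\QQ$, not all zero, then
\begin{equation}\label{generic}
\sum_{\nu=1}^M\sigma(t_\nu)F_\nu(\rho(t_1),\ldots,\rho(t_M))
\end{equation}
is a non-zero rational function of $t_1,\ldots,t_M$. Indeed, if $F_\nu\neq0$, the sum changes when the non-trivial automorphism of $\QQ(t_\nu)$ over $\QQ(\rho(t_\nu))$ is applied. We now fix distinct rational numbers $t_1,\ldots,t_M$, not roots of any of $q_1,\ldots,q_r$, such that \eqref{generic} is non-zero for every pair $i<j$ and each of the finitely many non-zero tuples $(F_\nu)$ with coefficients in $\{0,\pm1\}$ and exponents in $[-2n,2n]$.

\smallskip
\emph{An upper bound for the number of ties.} For $i<j$, define a bipartite multigraph $\cG_{ij}$ by joining vertices $(i,y)$ and $(j,y\rho(t_\nu))$ with an edge labelled $\nu$ whenever
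\begin{equation}\label{edge}
H(j,y\rho(t_\nu))-H(i,y)=y\sigma(t_\nu).
\end{equation}
An edge is determined by its label and its end $(i,y)$. Suppose there is a cycle of length at most $2n$ through $(i,y_0)$. For each vertex $(i,y)$ on it, $y/y_0$ is a monomial in the $\rho(t_\nu)$ with exponents in $[-2n,2n]$, and distinct vertices give distinct monomials. The alternating sum of \eqref{edge} around the cycle then says that one of the sums \eqref{generic} vanishes. So there is no such cycle.

If a subgraph of $\cG_{ij}$ had minimum degree at least $3$, the non-backtracking paths of length $n$ from one of its vertices would have at least $2^n$ distinct endpoints. But there are at most $(2n+1)^M$ possible endpoints. Thus every non-empty finite subgraph has a vertex of degree at most $2$. By induction, it has at most twice as many edges as vertices.

\smallskip
\emph{A lower bound for the number of ties.} Let $\Phi_e$ be the set of vertices $(j,y)$ for which $y$ is a product of at most $e$ factors $q_i(t_\nu)^{\pm1}$. The set $\Phi_0$ is non-empty and $|\Phi_e|$ grows at most polynomially, so we can fix $e$ with $|\Phi_{e+2}|\le2|\Phi_e|$.

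Call a pair $(\nu,y)$ with $1\le\nu\le M$ and $y\in\QQ^*$ a \emph{cell}. Its \emph{members} are those pairs $(j,y/q_j(t_\nu))$ which are vertices. Each vertex belongs to $M$ cells, so at least $M|\Phi_e|/r$ cells have a member in $\Phi_e$. All members of these cells lie in $\Phi_{e+2}$. By the definition of $K$, all but at most $K|\Phi_{e+2}|$ of these cells satisfy
$$\deg\lambda\bigl(d(y/q_j(t_\nu))\psi_j(t_\nu)\bigr)=H(j,y/q_j(t_\nu))\quad\text{for all }j.$$
For such a cell, apply $\lambda$ to \eqref{relation} with $t=t_\nu$. The terms are not all zero, so two non-zero terms, say the $i$th and $j$th with $i<j$, have the same degree. This is \eqref{edge} with $y/q_i(t_\nu)$ in place of $y$. Different cells give different edges, and the graphs $\cG_{ij}$ have at most $r^2|\Phi_{e+2}|$ edges within $\Phi_{e+2}$ altogether. Hence $M/r\le2(K+r^2)$, a contradiction.
\end{proof}

Now let $\theta=\sqrt a$ and $L=\QQ(\theta)$, with conjugation $\beta\mapsto\bar\beta$. We extend scalars to $W_L=W\otimes L$ and $\Lambda_L=\Lambda\otimes L$. For $\beta\in L\setminus\QQ$ and $k\ge1$, let
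$$z_\beta=\frac{x-\bar\beta}{x-\beta},\qquad w_k(\beta)=\text{the class of $z_\beta^k$ in $W_L$}.$$
For $g\in G$ we have $gw_k(\beta)\in L^*w_k(g\beta)$, and $w_k(b+y\theta)=u(b)d(y)w_k(\theta)$. The stabilizer of $\beta$ in $G$ multiplies $z_\beta$ by the infinitely many elements of norm $1$ in $L$, so it acts on the powers of $z_\beta$ by distinct characters. A polar part with poles $\beta,\bar\beta$ is a Laurent polynomial in $z_\beta$. Proposition~\ref{torsion} therefore gives:

\begin{cor}\label{weight}
If $h$ is as in Proposition~\ref{torsion} and $z_\beta^k$ occurs with non-zero coefficient in its polar part at $\beta$, then $w_k(\theta)$ is torsion.
\end{cor}

Let $T$ be the stabilizer of $\theta$ in $G$. In the next two lemmas we assume that $w:=w_k(\theta)$ is torsion.

\begin{lem}\label{unipotent}
There are positive integers $m,n$ with $(u(m)-1)^nw=0$.
\end{lem}

\begin{proof}
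We may assume $w\ne0$. Let $I\subset\Lambda_L$ be its annihilator. As $\Lambda_L$ is integral over $L[Z^{\pm1}]$, the ideal $I\cap L[Z^{\pm1}]$ is non-zero. Let $\pi(Z)=\sum_{j=1}^rc_jZ^{b_j}$ generate it, with the $b_j$ distinct and the $c_j$ non-zero. Put $q_j(t)=(t-b_j)^2-a$ and $\rho_j=q_1/q_j$. Since $\kappa_t(b_j+\theta)=(t-b_j+\theta)/q_j(t)$, applying $d(q_1(t))\kappa_t$ to the relation $\sum c_jw_k(b_j+\theta)=0$ shows that
$$w\in\sum_{j\ge2}\Lambda_L\,d(\rho_j(t))w.$$
Now $\pi(Z^y)$ annihilates $d(y)w$, so $\prod_{j\ge2}\pi(Z^{\rho_j(t)})\in I$ for all $t\in\QQ$.

Let $\zeta\neq0$ be a root of $\pi$. By integrality there is an $L$-homomorphism $\chi$ from $\Lambda_L/I$ to an algebraic closure of $L$ with $\chi(Z)=\zeta$. For each $t$ there is a $j\ge2$ such that $\chi(Z^{\rho_j(t)})$ is a root of $\pi$. These $\rho_j$ are non-constant, so $\chi(Z^y)=\chi(Z^{y'})$ for two distinct rational numbers $y,y'$. Thus $\zeta$ is a root of unity, and $\pi$ divides some $(Z^m-1)^n$.
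\end{proof}

\begin{lem}\label{polynomial}
There are integers $N>1$ and $m\ge1$ such that, with $R=\ZZ[1/N]$, the function $(b,\delta)\mapsto w_k(b+\delta^2\theta)$ is given by a polynomial in $b,\delta,\delta^{-1}$ with coefficients in $W_L$ on the set where $b\in mR$ and $\delta\in N^{\ZZ}\cap(1+m^2R)$.
\end{lem}

\begin{proof}
Take $m,n$ as in Lemma~\ref{unipotent}, with $m$ a multiple of $2a$. Let $\Gamma(e)$ be the principal congruence subgroup of level $e$ in $\SL_2(\ZZ)$, and set
$$W^0:=\bigcap_{e\ge1}\Span_L(\Gamma(e)w).$$
This space contains $w$. It is stable under $T$, because $Tw\subseteq Lw$ and, for $\tau\in T$, each $\Gamma(e)$ contains some $\tau\Gamma(e')\tau^{-1}$.

If $\gamma\in\SL_2(\ZZ)$ has bottom row $(c,c')$, then
\begin{equation}\label{level}
\gamma\theta\in\QQ+\frac{\theta}{c'^2-ac^2}.
\end{equation}
So $\gamma w$ is a multiple of some $u(b)d(y)w$ with $1/y\in\ZZ$. As $u(m)d(y)=d(y)u(m/y)$, it is killed by $(u(m)-1)^n$. Hence $(u(m)-1)^nW^0=0$, and for $w'\in W^0$ the vector $u(jm)w'$ is a polynomial in $j\in\ZZ$. By interpolation, for each $e$ it is a linear combination of the vectors $u(iem)w'$, $i\in\ZZ$, which lie in $\Span_L(\Gamma(e)w)$. Therefore $W^0$ is stable under the group $\Gamma$ generated by $T$ and $u(m)$.

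Let $u^-(c)$ be the map $x\mapsto x/(cx+1)$. The involution $\omega\colon x\mapsto a/x$ lies in $T$, and $u^-(c)=\omega u(ac)\omega$. Thus $u^-(m/a)\in\Gamma$. Put $N=|1-m^2/a|>1$. By \eqref{level}, the coset $u^-(m/a)T\subseteq\Gamma$ contains an element of the form $u(b)d(\pm1/N)$. Conjugating by its powers, we find that $u(mN^j)\in\Gamma$ and $(u(mN^j)-1)^nW^0=0$ for all $j\in\ZZ$.

It follows that the operator $u(b)$ on $W^0$ is a polynomial in $b$ on each group $mN^j\ZZ$. Any two of these polynomials agree on an infinite set, so a single polynomial serves for all $b\in mR$. Conjugating by $\omega$ gives the same conclusion for $u^-(c)$, $c\in mR$. For $\delta$ as in the statement, $c=(\delta-1)/m$ lies in $mR$, and
$$d(\delta^2)=u^-(-c/\delta)\,u(m)\,u^-(c)\,u(-m/\delta).$$
Hence $u(b)d(\delta^2)w$ has the required form.
\end{proof}

Applying $u(b_0)d(y_0)$, we see that for any $b_0\in\QQ$ and $y_0\in\QQ^*$, the vector $w_k(b+y_0\delta^2\theta)$ is a polynomial in $b,\delta,\delta^{-1}$ for $b\in b_0+my_0R$ and $\delta$ as in the lemma. Below, $\delta,\delta_1,\delta_2$ range over a sufficiently small subgroup of finite index in $N^\ZZ$, and $b$ is a fixed polynomial in these variables over $\QQ$ which takes the value $b_0$ when they equal $1$. The congruence conditions then hold, because $N$ is a unit in every finite quotient of $R$.

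\begin{proof}[Proof of Theorem~\ref{separate}]
Replacing $f$ by $gf$ for some $g\in G$, we may assume that $\infty$ is not a pole. If $\varphi$ is the polar part at a rational pole, Proposition~\ref{torsion} shows that some non-trivial combination $\sum_b c_b\varphi(x-b)$ lies in $\cM(f)$. Its terms have distinct rational poles, and (a) follows.

For (b), let $S$ and $J$ be the commuting operators on $W_L$ induced by $\varphi(x)\mapsto\varphi(x^2)$ and $\varphi(x)\mapsto\varphi(1/x)$. By Corollary~\ref{weight}, $w_k(\theta)$ is torsion for some $k\ge1$. We claim that the least such $k$ is $1$.

Suppose $k\ge2$, and let $s=1+\theta$. By Lemma~\ref{polynomial}, the infinitely many vectors $w_k(\delta^2s^2)$ span a finite-dimensional space. Applying $S$ to a linear relation among them gives a non-empty finite sum
$$h=\sum_\delta c_\delta\,(z_{\delta s}z_{-\delta s})^k\in\cM(f)\otimes L,\qquad c_\delta\in L^*.$$
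Its trace $h+\bar h$ lies in $\cM(f)$, and the points $\pm\delta s,\pm\delta\bar s$ are all distinct. The function $z_{-\delta s}$ is a fractional linear function of $z_{\delta s}$, finite and non-zero at $\delta s$. So it has an expansion $c+c'z_{\delta s}^{-1}+\cdots$ there with $cc'\ne0$. Hence $z_{\delta s}^{k-1}$ occurs in the polar part of $h+\bar h$ at $\delta s$ with coefficient $kc_\delta c^{k-1}c'\neq0$. By Corollary~\ref{weight}, $w_{k-1}(\theta)$ is torsion, which proves the claim.

Let $e(\beta)=w_1(\beta)/(\beta-\bar\beta)$, which is the class of $1/(x-\beta)$. The polynomial dependence above holds for $e$ as well. Fix any $s=s_1+s_2\theta$ with $s_1,s_2\in\QQ^*$, and put $\beta=s_1\delta_1^2+s_2\delta_2^2\theta$ in the identity
\begin{equation}\label{square}
2\beta\,Se(\beta^2)=e(\beta)-e(-\beta).
\end{equation}
The right side is a polynomial in $\delta_1,\delta_2,\delta_2^{-1}$. The left side has the form
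$$2(s_1\delta_1^2+s_2\delta_2^2\theta)\sum_jQ_j(s_1^2\delta_1^4+as_2^2\delta_2^4)\,(\delta_1\delta_2)^j,$$
where the sum is finite and the $Q_j$ are polynomials with coefficients in $W_L$. The two sides agree on a product of infinite sets, hence as Laurent polynomials. If $j$ is least with $Q_j\ne0$, then the coefficient of $\delta_1^j$ on the left is $2s_2\theta\delta_2^{j+2}Q_j(as_2^2\delta_2^4)\neq0$, so $j\ge0$. Setting $\delta_1=\delta_2=\delta$, we conclude that $Se(\delta^4s^2)$ is a polynomial in $\delta$.

The same holds with $s^{-1}$ in place of $s$. Since $Je(\beta)=-\beta^{-2}e(1/\beta)$ for all $\beta$, we have
$$JSe(\delta^4s^2)=-\delta^{-8}s^{-4}\,Se(\delta^{-4}s^{-2}).$$
Only non-negative powers of $\delta$ occur on the left and only negative powers on the right. Both sides therefore vanish. Thus $Se(s^2)=0$, and \eqref{square} gives $e(s)=e(-s)$.

Translating this last relation, we get $e(b+y\theta)=e(b'-y\theta)$ for all rational $b\ne b'$ and $y\neq0$. So $e(b+y\theta)$ does not depend on $b$, and every $u(b)$ acts trivially on the span of the $e(\beta)$. This span is $G$-stable, and the conjugates of the $u(b)$ generate $\mathrm{PSL}_2(\QQ)$, which contains $\tau^2$ for every $\tau\in T$. For suitable $\tau$, however, $\tau^2$ multiplies $z_\theta$ by a scalar other than $1$. Hence $e(\theta)=0$. In other words $(x+\theta)/(x^2-a)\in\cM(f)\oplus\theta\cM(f)$, which is (b).
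\end{proof}

\section{Soluble binary quartic forms}\label{sec-quartics}

A binary quartic form $g$ over $\QQ$ is \emph{soluble} if $g(x,z)$ is a square for some rational $(x,z)\ne(0,0)$. Let $q(x,z)=x^2-az^2$. Fix a prime $p\equiv1\pmod{8\cdot13\cdot|a|}$, so that $p>37$ and both $a$ and $13$ are non-zero squares modulo $p$. In this section $k$ is a positive multiple of $5$ and $P=p^k$. \emph{All implied constants are independent of $k$}, but the meaning of ``sufficiently large'' may depend on $k$.

\begin{theorem}\label{soluble}
For every sufficiently large multiple $Y$ of $P$, there exist an integral $2\times2$ matrix $M_0$ with entries $O(Y)$ and an integral binary quartic form $h$ with coefficients $O(Y^4/P)$ such that
$$a\,\bigl(q\circ(M_0+yI)\bigr)^2+Ph$$
is soluble for $\gg Y$ integers $y\in[1,Y]$.
\end{theorem}

Write $E_{A,B}$ for the curve $y^2=x^3+Ax+B$, and $\Delta=-4A^3-27B^2$. We take $A,B\in\ZZ$, with no prime $\ell$ satisfying both $\ell^4\mid A$ and $\ell^6\mid B$, and order the curves by the height $\max(4|A|^3,27B^2)$. We need three known results, all of which are recalled in \cite[\S2, \S3.1]{BSZ}.
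\begin{enumerate}[(i)]
\item Consider a family defined by conditions $(A,B)\in\Sigma_\ell$ for all $\ell$, where $\Sigma_\ell\subset\ZZ_\ell^2$ is a non-empty compact open set of pairs which are minimal in the above sense and have $\Delta\neq0$, and $\Sigma_\ell=\{\ell^2\nmid\Delta\}$ for almost all $\ell$. Its density among all curves is $\prod_\ell\operatorname{vol}(\Sigma_\ell)/(1-\ell^{-10})>0$, and the average order of the $5$-Selmer group in the family is $6$ (Bhargava and Shankar \cite[Theorem~3.17]{BS2}, \cite[Theorem~31]{BS5}).
\item If $E(\QQ)[5]=0$, then $\dim_{\mathbb{F}_5}\Sel_5(E)$ is odd if and only if $E$ has root number $-1$ (Dokchitser and Dokchitser \cite{DD}).
\item Suppose $E$ has good ordinary reduction at $5$ and at least two primes of multiplicative reduction, and $E[5]$ is irreducible and ramified at every such prime. If $|\Sel_5(E)|=5$, then $E(\QQ)$ has rank $1$ (Zhang \cite{Zhang}; see \cite[Theorem~9]{BSZ}).
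\end{enumerate}

The first lemma follows the twisting argument of Bhargava and Skinner \cite{BSk}.

\begin{lem}\label{rank}
For sufficiently large $H$, there are $\gg H^5/P^2$ curves $E_{A,B}$ of positive rank with $|A|\le H^2$, $|B|\le H^3$, split multiplicative reduction at $p$, and $\ord_p\Delta=2k+1$.
\end{lem}

\begin{proof}
Consider the family of curves $E=E_{A,B}$ satisfying the two conditions at $p$ together with
$$(A,B)\equiv(-16,16)\pmod{2^6\cdot3\cdot5\cdot13\cdot37^2},\qquad \ell^2\nmid\Delta\ \text{ for }\ell\neq2,p.$$
There are $(p-1)/2$ pairs modulo $p$ giving a split node, and the gradient of $\Delta$ is non-zero modulo $p$ at each. So the conditions at $p$ define a set of volume $(p-1)^2/(2p^3P^2)$. By (i), the family has $\gg H^5/P^2$ members of height at most $(H/13)^6$. Pair each $E$ with its twist $E'=E_{13^2A,13^3B}$, which satisfies the same conditions at $p$. The twists also form a family as in (i).

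Write $A=16A'$ and $B=16+64B'$. Then $E$ has the model $y^2+y=x^3+A'x+B'$, of odd discriminant $\Delta'=\Delta/2^8$, and $\Delta'\equiv37$ modulo $3\cdot5\cdot13\cdot37^2$. So $E$ is semistable, with conductor $N_E=|\Delta'|/P^2$. The ratio of the root numbers of $E$ and $E'$ is $\bigl(\frac{-N_E}{13}\bigr)=\bigl(\frac{37}{13}\bigr)=-1$.

Modulo $3$ and modulo $5$, $E$ is the curve $y^2=x^3-x+1$, with traces of Frobenius $-3$ and $-2$ respectively. Thus $E$ and $E'$ are ordinary at $5$. Their $5$-torsion is irreducible, since $X^2\pm3X+3$ is irreducible modulo $5$. It is ramified at every multiplicative prime, because the valuation of the minimal discriminant there is $1$ or $2k+1$, which is prime to $5$. These primes include $37$ and $p$.

By (ii), one curve in each pair has a $5$-Selmer group of order $5$ or at least $125$. By (i), the average of $|\Sel_5(E)|+|\Sel_5(E')|$ is $12$. So in a proportion at least $113/125-o(1)$ of the pairs, one curve has a $5$-Selmer group of order $5$. That curve has rank $1$ by (iii).
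\end{proof}

Let $\cS$ be the set of integral binary quartic forms congruent modulo $P$ to $(l_1l_2)^2$ for some linear forms $l_1,l_2$ which are independent modulo $p$. It consists of at most $P^3$ residue classes modulo $P$, and $\GL_2(\ZZ/P\ZZ)$ permutes these transitively by substitution.

The form $\sum g_ix^{4-i}z^i$ has invariants
\begin{align*}
I(g)&=12g_0g_4-3g_1g_3+g_2^2,\\
J(g)&=72g_0g_2g_4+9g_1g_2g_3-27g_0g_3^2-27g_1^2g_4-2g_2^3.
\end{align*}
For $\gamma\in\GL_2(K)$, we call $(\det\gamma)^{-2}g\circ\gamma$ \emph{equivalent} to $g$ over the field $K$. Equivalent forms have the same invariants.

\begin{lem}\label{model}
For each curve in Lemma~\ref{rank}, $\cS$ contains a soluble form with no rational linear factor and with invariants $-48A$ and $-1728B$.
\end{lem}

\begin{proof}
Choose a point $(\xi,\eta)\in E(\QQ)\setminus2E(\QQ)$ of infinite order, and let
$$g=x^4-6\xi x^2z^2+8\eta xz^3-(3\xi^2+4A)z^4$$
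be the classical quartic attached to it. This form is soluble and has the stated invariants. The line of slope $x$ through $(\xi,\eta)$ meets $E$ in two further points, whose abscissae satisfy a quadratic equation of discriminant $g(x,1)$. A rational root would therefore put $(\xi,\eta)$ in $2E(\QQ)$, so $g$ has no rational linear factor.

Any collection of lattices in the spaces $\QQ_\ell^2$, almost all equal to $\ZZ_\ell^2$, comes from a lattice in $\QQ^2$. So it suffices to show that $g$ is equivalent over each $\QQ_\ell$ to an integral form, which for $\ell=p$ satisfies the congruence defining $\cS$.

Let $\ell\neq p$. If $\xi\in\ZZ_\ell$, then $g$ is already integral. Otherwise put $r=\eta/\xi$ and $\varepsilon=r^2-\xi=A/\xi+B/\xi^2$. Then $\ord_\ell r^2=\ord_\ell\xi<0$, and the form $r^2g(x/r+rz,z)$ is integral, since its coefficients are
$$r^{-2},\quad4,\quad6\varepsilon,\quad4r^2\varepsilon,\quad r^2(\varepsilon^2+4B/\xi).$$

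Over $\ZZ_p$, Hensel's lemma gives
$$X^3+AX+B=(X-e)\bigl((X+e/2)^2-D\bigr),\qquad 4D=-3e^2-4A,$$
with $e$ a unit and $\ord_pD=2k+1$. So $e$ is the only root in $\QQ_p$. As the node is split, $-6e$ is a square. We claim that $\xi-e$ is a square. If $\xi+e/2\in p\ZZ_p$, this holds because $\xi-e\equiv-3e/2$. Otherwise $(\xi+e/2)^2-D$ is a non-zero square, and the claim follows from the equation of $E$.

Write $\xi-e=\sigma^2$, $\tau=\eta/\sigma$ and $\kappa=-\xi-2e$. Then
$$g=(x^2+\kappa z^2)^2-4(\sigma xz-\tau z^2)^2,\qquad\tau^2+\kappa\sigma^2=9e^2/4-D.$$
The last quantity is a non-zero square, so $\sigma X^2-2\tau X-\sigma\kappa$ has distinct roots $x_\pm\in\QQ_p$. They satisfy
$$(x-x_\pm z)^2=(x^2+\kappa z^2)-\frac{2x_\pm}\sigma(\sigma xz-\tau z^2).$$
Thus $g$ is a quadratic form in these two squares, and is equivalent over $\QQ_p$ to some $\alpha x^4+Cx^2z^2+\beta z^4$. Comparing invariants shows that $-C/6$ is a root of $X^3+AX+B$. Hence $C=-6e$ and $\alpha\beta=4D$. A diagonal matrix replaces $(\alpha,\beta)$ by $(t^2\alpha,t^{-2}\beta)$, so we can arrange that their valuations are $k$ and $k+1$ in some order. The form is then congruent to $Cx^2z^2$ modulo $P$, and $C$ is the square of a unit.
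\end{proof}

\begin{lem}\label{box}
For sufficiently large $H$, the set $\cS$ contains $\gg H^5/P^2$ soluble forms with coefficients $O(H)$.
\end{lem}

\begin{proof}
The last two lemmas give $\gg H^5/P^2$ distinct $\SL_2(\ZZ)$-orbits of soluble forms in $\cS$, with non-zero discriminant, no rational linear factor, and invariants $O(H^2)$ and $O(H^3)$. A real quartic with non-zero discriminant and invariants of this size is $\SL_2(\RR)$-equivalent to one with coefficients $O(H)$ \cite[\S2.1]{BS2}. By reduction theory for $\SL_2(\ZZ)$, each of our orbits therefore contains a form
$$g(x,z)=\tilde g\bigl((x+uz)/t,\,tz\bigr),\qquad|u|\le1/2,\quad t\ge1/2,$$
where the real form $\tilde g$ has coefficients $O(H)$.

Suppose $2^j\le t<2^{j+1}$ with $j\ge0$. The leading coefficient of $g$ is a non-zero integer, so $16^j\ll H$, and the forms $g(x+nz,z)$, $0\le n<4^j$, are distinct. They lie in $\cS$ and in a box in which the coefficient of $x^{4-i}z^i$ is $O(4^{j(i-2)}H)$. This box has $O(H^5)$ integral points. If $16^j\le H/P$, all its sides are $\gg P$, and it has only $O(H^5/P^2)$ points of $\cS$. Dividing by $4^j$ and summing over $j\ge j_0$, we find that the number of orbits with $t\ge2^{j_0}$ is
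$$O\bigl(4^{-j_0}H^5/P^2+H^5(P/H)^{1/2}\bigr).$$
For a suitable $j_0$ independent of $k$, and $H$ sufficiently large, this is at most half of our orbits. In each of the others, $g$ has coefficients $O(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{soluble}]
Apply Lemma~\ref{box} with $H=Y^4$. As $a$ is the square of a unit modulo $P$, we have $aq^2\in\cS$. The group $\GL_2(\ZZ/P\ZZ)$ has order at least $P^4/2$. So for each $g\in\cS$, at least $P/2$ classes of matrices $M$ modulo $P$ satisfy $a(q\circ M)^2\equiv g$, and these classes contain $\gg Y^4/P^3$ matrices with entries in $[1,Y]$.

Writing $g=a(q\circ M)^2+Ph$, we obtain $\gg Y^{24}/P^5$ pairs $(M,h)$ for which this form is soluble and $h$ has coefficients $O(Y^4/P)$. Write $M=M_0+yI$, where $y$ is the upper left entry of $M$. There are $O(Y^3)$ possibilities for $M_0$ and $O(Y^{20}/P^5)$ for $h$. Some pair $(M_0,h)$ therefore occurs with $\gg Y$ values of $y$.
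\end{proof}

\section{The ring spanned by the values}\label{sec-ring}

It remains to prove Theorem~\ref{ring}. We first translate it into a statement about valuations, by an argument which goes back to Dress \cite{Dress} for $a=-1$; see also \cite{Gilmer}.

\begin{lem}\label{valuation}
If $c\in F\setminus\cA$, there is a (Krull) valuation $v$ on $F$, trivial on $\QQ$, such that $v(c)<0$ and $a$ is not a square in the residue field.
\end{lem}

\begin{proof}
The elements of norm $1$ in $F(\theta)$, where $\theta=\sqrt a$, are $1$ and
$$\frac{x+\theta}{x-\theta}=1+\frac{2a}{x^2-a}+\frac{2x}{x^2-a}\,\theta,\qquad x\in F.$$
They form a group, so their $\QQ(\theta)$-span $\cA\oplus\theta\cA$ is a ring. Hence $\cA$ is a ring. Choose a maximal ideal $\mathfrak m$ containing the proper ideal $\{b\in\cA\mid bc\in\cA\}$, so that $c\notin\cA_{\mathfrak m}$.

For $x\in F$ put $u=1/(x^2-a)$. Then $u$, $xu$ and $x^2u=1+au$ lie in $\cA$, and one of $u$ and $x^2u$ is outside $\mathfrak m$. So $x$ or $1/x$ lies in $\cA_{\mathfrak m}$, which is therefore a valuation ring of $F$ containing $\QQ$. Since $u\in\cA_{\mathfrak m}$, the element $x^2-a$ is never in its maximal ideal.
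\end{proof}

For the rest of the paper, $v$ is any valuation on $F$ which is trivial on $\QQ$ and whose residue field has no square root of $a$. Then
\begin{equation}\label{norm}
v(x^2-az^2)=2\min(v(x),v(z))\qquad(x,z\in F).
\end{equation}
For $x,Y\in F$ we write $x=O(Y)$ if $|x|\le CY$ for an ordinary integer $C$. An \emph{internal} subset of $\sZ$ is an ultraproduct of subsets of $\ZZ$. A bounded internal set has a cardinality in $\sZ$, and the pigeonhole principle applies to it componentwise.

\begin{lem}\label{dense}
Let $Y\in\sZ$ exceed every ordinary integer, and let $\cY\subseteq[1,Y]$ be an internal subset of $\sZ$ with $|\cY|\ge\varepsilon Y$ for some positive $\varepsilon\in\QQ$. Let $s\in\sZ$ be $O(Y)$, and let $\lambda_1,\lambda_2$ lie in a valued field extending $(F,v)$. Then some $y\in\cY$ satisfies $v(y+\lambda_i)\le v(s)$ for $i=1,2$.
\end{lem}

\begin{proof}
Fix an ordinary integer $J>4/\varepsilon$. Dividing by a large ordinary integer $K$, write $s=Ks'+s''$ with $s'\in\sZ$, $|s'|\le Y/J$ and $0\le s''<K$. Let $e$ be whichever of $|s'|$ and $1$ has the smaller valuation. Then $1\le e\le Y/J$ and $v(e)\le v(s)$.

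The translates $\cY+je$, $0\le j<J$, lie in $[1,2Y]$ and have total size more than $4Y$. So three of them have a common point. Hence $\cY$ has three elements whose pairwise differences are non-zero ordinary multiples of $e$, and thus have valuation $v(e)$. For each $i$, at most one of the three satisfies $v(y+\lambda_i)>v(e)$.
\end{proof}

\begin{prop}\label{power}
Let $p$ be as in \S\ref{sec-quartics}, and let $P=p^k$, where $k\ge0$ is a multiple of $5$ in $\sZ$. If $n\in\sZ$ and $n=O(P)$, then $v(n)\ge v(P)$.
\end{prop}

\begin{proof}
If $k=0$, then $n\in\ZZ$ and the claim is clear. Otherwise apply Theorem~\ref{soluble} in each component, letting $Y$ tend to infinity. Because its constants do not depend on $k$, we obtain $Y$ and $\cY$ as in Lemma~\ref{dense}, a matrix $M_0$ over $\sZ$ with entries $O(Y)$, and a form $h$ over $\sZ$ with coefficients $O(Y^4/P)$, such that
$$g_y:=a\,\bigl(q\circ(M_0+yI)\bigr)^2+Ph$$
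is soluble over $F$ for every $y\in\cY$.

Each coefficient of $nh$ is $O(Y^4)$, so it can be written as $d_0+d_1Y+d_2Y^2+d_3Y^3$ with $d_i\in\sZ$ and $d_i=O(Y)$. Let $s$ have least valuation among these finitely many $d_i$, the entries of $M_0$, $Y$ and $1$. Then every coefficient of $nh$ has valuation at least $4v(s)$. Extend $v$ to the eigenvalues $\lambda_1,\lambda_2$ of $M_0$. They satisfy $v(\lambda_i)\ge v(s)$.

Choose $y$ by Lemma~\ref{dense}, and put $\mu=\min(v(y),v(s))$. Whether or not $v(y)<v(s)$, we get $v(y+\lambda_i)=\mu$ for both $i$. So $M=M_0+yI$ has entries of valuation at least $\mu$ and determinant of valuation $2\mu$. It is thus a scalar of valuation $\mu$ times a matrix invertible over the valuation ring.

Choose $(x,z)$ with $g_y(x,z)$ a square, scaled so that $\min(v(x),v(z))=0$. By \eqref{norm}, $Q:=q(M(x,z))$ has valuation $2\mu$. If $v(P)>v(n)$, then $Ph(x,z)$ has valuation greater than $4v(s)\ge4\mu$. The square $g_y(x,z)/Q^2$ then has residue $a$, which is impossible.
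\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
By Lemma~\ref{valuation}, it suffices to prove $v(r)\ge v(s)$ whenever $r,s,b\in\sZ$ satisfy $s\ge1$, $|r|\le s$ and $b^2\equiv a\pmod s$.

By the pigeonhole principle there is a non-zero pair $(x,z)$ in $\sZ$ with $x^2,z^2\le s$ and $x\equiv bz\pmod s$. Then $x^2-az^2=ts$ for an integer $t$ with $0<|t|\le1+|a|$. Let $g=\gcd(x,z)$. As $x/g\equiv bz/g$ modulo $s/\gcd(s,g)$, the number $ts/g^2$ is a non-zero multiple of $s/\gcd(s,g)$, and so $g\le|t|$. After dividing by $g$, we have coprime $x,z$ with $x^2,z^2\le s$ and $(x^2-az^2)/s\in\QQ^*$. Put $\mu=\min(v(x),v(z))$. By \eqref{norm}, $v(s)=2\mu$.

Choose $P$ as in Proposition~\ref{power} with $P^2\le s<p^{10}P^2$. Then $x,z=O(P)$ and $P=O(\max(|x|,|z|))$. It follows that every $n\in\sZ$ with $|n|\le s$ can be written as
$$n=xx'+zz',\qquad x',z'\in\sZ,\quad x',z'=O(P).$$
Indeed, if $|x|\ge|z|$, choose $0\le z'<|x|$ with $zz'\equiv n\pmod x$ and solve for $x'$; the other case is symmetric. Proposition~\ref{power} now gives $v(n)\ge\mu+v(P)$. Taking $n=P^2$ shows that $v(P)\ge\mu$. Taking $n=r$ then gives $v(r)\ge2\mu=v(s)$.
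\end{proof}

\begin{thebibliography}{99}

\bibitem{Bhargava} M. Bhargava, \emph{A positive proportion of plane cubics fail the Hasse principle}, arXiv:1402.1131.

\bibitem{BS2} M. Bhargava and A. Shankar, \emph{Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves}, Ann. of Math. (2) \textbf{181} (2015), 191--242.

\bibitem{BS5} M. Bhargava and A. Shankar, \emph{The average size of the $5$-Selmer group of elliptic curves is $6$, and the average rank is less than $1$}, arXiv:1312.7859.

\bibitem{BSk} M. Bhargava and C. Skinner, \emph{A positive proportion of elliptic curves over $\QQ$ have rank one}, J. Ramanujan Math. Soc. \textbf{29} (2014), 221--242.

\bibitem{BSZ} M. Bhargava, C. Skinner and W. Zhang, \emph{A majority of elliptic curves over $\QQ$ satisfy the Birch and Swinnerton-Dyer conjecture}, arXiv:1407.1826.

\bibitem{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

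\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. (2) \textbf{172} (2010), 567--596.

\bibitem{Dress} A. Dress, \emph{Lotschnittebenen mit halbierbarem rechtem Winkel}, Arch. Math. \textbf{16} (1965), 388--392.

\bibitem{Gilmer} R. Gilmer, \emph{Two constructions of Pr\"ufer domains}, J. Reine Angew. Math. \textbf{239/240} (1969), 153--162.

\bibitem{Hilbert} D. Hilbert, \emph{Beweis f\"ur die Darstellbarkeit der ganzen Zahlen durch eine feste Anzahl $n$-ter Potenzen (Waringsches Problem)}, Math. Ann. \textbf{67} (1909), 281--300.

\bibitem{IL} B.-H. Im and M. Larsen, \emph{Waring's problem for rational functions in one variable}, Q. J. Math. \textbf{71} (2020), 439--449; arXiv:1801.06770.

\bibitem{Morris} D. W. Morris, \emph{Bounded generation of $\SL(n,A)$ (after D. Carter, G. Keller, and E. Paige)}, New York J. Math. \textbf{13} (2007), 383--421.

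\bibitem{Poonen} B. Poonen, \emph{Sums of values of a rational function}, Acta Arith. \textbf{112} (2004), 333--343.

\bibitem{Wright} E. M. Wright, \emph{An easier Waring's problem}, J. London Math. Soc. \textbf{9} (1934), 267--272.

\bibitem{Zhang} W. Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. \textbf{2} (2014), 191--253.

\end{thebibliography}

\end{document}
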